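\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\csf}{\mathsf{CS4}}
\newcommand{\isf}{\mathsf{IS4}}
\newcommand{\isfc}{\mathsf{IS4^c}}
\newcommand{\sfi}{\mathsf{S4I}}
\newcommand{\gsf}{\mathsf{GS4}}
\newcommand{\gsfc}{\mathsf{GS4^c}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\lc}{\mathsf{LC}}
\newcommand{\kc}{\mathsf{KC}}
\newcommand{\bw}{\mathsf{BW}}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\rel}{\sqsubseteq}
\newcommand{\Pat}{\operatorname{Pat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Constructive S4 modal logics over arbitrary intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
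Balbiani, Di\'eguez, Fern\'andez-Duque and McLean proved that $\csf$, $\sfi$, $\gsf$ and $\gsfc$ have the finite birelational frame property. These logics rest on either intuitionistic or G\"odel--Dummett propositional logic. We replace this base by an arbitrary intermediate logic $L$, and for $\csf$ and $\sfi$ we determine exactly when their theorem holds.

The logic $\csf+L$ has the finite frame property if and only if $L$ has it, and the same goes for Kripke completeness and decidability. The logic $\sfi+L$ has the finite frame property if and only if $L$ is the logic of a class of finite trees. In that case it is decidable, while for every other canonical $L$ with the finite frame property it is undecidable. In particular, adding weak excluded middle to $\sfi$ makes it undecidable.

We also extend the theorem for $\gsf$ to all locally tabular bases, and show that it does not extend to all bases with the finite frame property. Finally, $\gsfc$ becomes undecidable as soon as linearity is weakened to width two.
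\end{abstract}

\section{Introduction}

A constructive modal logic is fixed by two choices: the modal axioms, and the propositional logic to which they are added. For versions of $\mathsf{S4}$, two propositional bases have received most of the attention. Over intuitionistic logic $\ipc$ there are the logic $\csf$ \cite{AMPR}, which underlies modal type systems, and Fischer Servi's $\isf$ \cite{FS}. Over G\"odel--Dummett logic $\lc$ there are the fuzzy logics $\gsf$ and $\gsfc$ \cite{CR,RV}.

Balbiani, Di\'eguez, Fern\'andez-Duque and McLean \cite{BDFM} proved the finite frame property for $\csf$, $\gsf$, $\gsfc$ and a fourth logic, $\sfi$, in whose frames both modalities are evaluated classically. Related work changes the modal axioms or the language. It includes decidability for the transitive and the bi-intuitionistic relatives of $\sfi$ \cite{BGT,FMZ}, a decision procedure for $\isf$ \cite{GKMS}, and the finite model property for $\mathsf{IK4}$ \cite{FD}. Each of these results concerns a fixed propositional base. Results that transfer properties from a varying base to its modal extensions go back to Wolter and Zakharyaschev \cite{WZ}, in the language without $\ps$.

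In this paper we let the base be any intermediate logic $L$, and ask when the logic $X+L$ with modal axioms $X$ has the finite frame property. It is necessary that $L$ have this property itself. For $\csf$ we show that this is also sufficient (Theorem~\ref{thm:cs4}).

For $\isf$ it is sufficient that $L$ be locally tabular (Theorem~\ref{thm:is4}); the case $L=\lc$ is the known result for $\gsf$. The finite frame property of $L$ alone is not sufficient (Theorem~\ref{thm:is4no}).

Our main result concerns $\sfi$. \emph{The logic $\sfi+L$ has the finite frame property if and only if $L$ is the logic of a class of finite trees} (Theorem~\ref{thm:main}). The positive side covers $\ipc$, $\lc$, the logics of bounded depth and the Gabbay--de Jongh logics of bounded branching. The negative side covers every $L$ with $\ipc\subsetneq L\subseteq\kc$, where $\kc$ is the logic of weak excluded middle. It is proved by an undecidability argument, which applies even to some finite-valued bases. The same argument shows that the theorem for $\gsfc$ cannot be extended from width one to any larger finite width (Corollary~\ref{cor:width}). For the modal axioms of $\gsf$ and $\gsfc$ we do not obtain a full characterisation.

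Several of our tools have earlier sources. The models for $\csf$ adapt the augmented theories of \cite{AMPR,BDFM}, and the quotient for $\isf$ is a bisimulation quotient as in \cite{BDFM}. Labelled trees are reduced as in \cite{BGT}, and are described by formulas of the kind studied in \cite{IJY}. The lower bound is in the spirit of undecidability proofs for products of modal logics \cite{GKWZ}. The idea of combining two simulations with opposite one-sided errors occurs in \cite{HKK}.

\paragraph*{Structure of paper}\

\smallskip\noindent\underline{Section~\ref{sec:basic}}: We define the logics and their frames, and list the known facts that we use.

\smallskip\noindent\underline{Section~\ref{sec:cs4}}: We prove the transfer theorem for $\csf$.

\smallskip\noindent\underline{Section~\ref{sec:is4}}: We treat $\isf$ over locally tabular logics and give a counterexample to general transfer.

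\smallskip\noindent\underline{Section~\ref{sec:trees}}: We prove the finite frame property and decidability for $\sfi$ over logics of finite trees.

\smallskip\noindent\underline{Section~\ref{sec:neg}}: We prove the converse, together with the undecidability results.

\smallskip\noindent\underline{Section~\ref{sec:end}}: We list the questions left open.

\section{Syntax and semantics}\label{sec:basic}

Formulas are built from countably many variables and $\bot$ by $\wedge,\vee,\to,\nec,\ps$. We write $\neg\varphi$ for $\varphi\to\bot$. Empty conjunctions are true and empty disjunctions are false.

\subsection{Deductive calculi}

All modal logics below contain $\ipc$ and are closed under substitution, modus ponens and necessitation. The sign $+$ denotes the least such logic containing both summands.

\begin{definition}
The logic $\csf$ has the axioms
\begin{gather*}
\nec(p\to q)\to(\nec p\to\nec q),\qquad \nec(p\to q)\to(\ps p\to\ps q),\\
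\nec p\to p,\qquad \nec p\to\nec\nec p,\qquad p\to\ps p,\qquad \ps\ps p\to\ps p.
\end{gather*}
Both $\isf$ and $\sfi$ add $\neg\ps\bot$ and $\ps(p\vee q)\to\ps p\vee\ps q$. In addition, $\isf$ has $(\ps p\to\nec q)\to\nec(p\to q)$, and $\sfi$ has $\nec(p\vee q)\to\nec p\vee\ps q$. We put $\isfc=\isf+\sfi$.
\end{definition}

An \textbf{intermediate logic} is a consistent set of modality-free formulas that contains $\ipc$ and is closed under substitution and modus ponens. Throughout, $L$ is an intermediate logic and $X$ is one of $\csf$, $\isf$, $\sfi$, $\isfc$. In this notation $\gsf=\isf+\lc$ and $\gsfc=\isfc+\lc$.

\subsection{Semantics}

A \textbf{frame} $(W,W^\bot,\peq,\rel)$ has two preorders and a set $W^\bot$ of fallible worlds closed under both. A valuation gives each variable a $\peq$-upset containing $W^\bot$. The formula $\bot$ is true exactly on $W^\bot$, and $\wedge,\vee,\to$ have their intuitionistic meaning with respect to $\peq$. Further,
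\begin{itemize}
\item $w\models\nec\varphi$ if $v\models\varphi$ whenever $w\peq u\rel v$;
\item $w\models\ps\varphi$ if for every $u\seq w$ there is $v$ with $u\rel v$ and $v\models\varphi$.
\end{itemize}
The words \emph{above}, \emph{below} and \emph{monotone} refer to $\peq$.

\begin{definition}
A frame is
\begin{itemize}
\item \textbf{forth--up confluent} if $w'\seq w\rel v$ implies $w'\rel v'\seq v$ for some $v'$;
\item \textbf{back--up confluent} if $w\rel v\peq v'$ implies $w\peq w'\rel v'$ for some $w'$;
\item \textbf{forth--down confluent} if $w'\peq w\rel v$ implies $w'\rel v'\peq v$ for some $v'$.
\end{itemize}
The $\csf$ frames are the back--up confluent ones. The frames of the other three logics are forth--up confluent and have no fallible worlds. In addition, $\isf$ frames are back--up confluent, $\sfi$ frames are forth--down confluent, and $\isfc$ frames are both.

An \textbf{$X+L$ frame} is an $X$ frame on which $L$ is valid. The logic $X+L$ is \textbf{Kripke complete} if every formula outside it is falsifiable on an $X+L$ frame. It has the \textbf{finite frame property} if this frame can always be chosen finite.
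\end{definition}

Each confluence condition, viewed as a condition on the modal relation, is preserved by unions and compositions of relations. We use the following facts. The last one is proved in \cite{BDFM} for a class of logics that includes all extensions of $\isf$ and of $\sfi$.

\begin{theorem}[{\cite[Sections 2, 3 and 5]{BDFM}}]\label{thm:known}\
\begin{enumerate}
\item $X$ is valid on $X$ frames, and hence $X+L$ is valid on $X+L$ frames.
\item On forth--up confluent frames, $w\models\ps\varphi$ iff some $\rel$-successor of $w$ satisfies $\varphi$. On forth--down confluent frames, $w\models\nec\varphi$ iff all of them do.
\item If $X\neq\csf$, then $X+L$ has a \textbf{canonical model} based on an $X$ frame. Its worlds are the consistent prime theories, $\peq$ is inclusion, and a formula is true at a theory iff it belongs to it.
\end{enumerate}
\end{theorem}

A \textbf{walk} is a finite or infinite sequence of worlds, each related to the next by $\peq$ or by $\seq$. The next lemma will be applied to finite trees and to walks.

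\begin{lemma}[transport]\label{lem:transport}
Let $T$ be a connected acyclic graph with oriented edges. Let $h$ map $T$ into an $\sfi$ frame so that $h(i)\peq h(j)$ for every edge from $i$ to $j$. If $h(i_0)\rel v$, then there is another such map $h'$ with $h'(i_0)=v$ and $h(i)\rel h'(i)$ for all $i$.
\end{lemma}

\begin{proof}
Define $h'$ by induction on the distance from $i_0$. Use forth--up confluence to follow an edge forwards, and forth--down confluence to follow it backwards.
\end{proof}

\subsection{Intermediate logics}

We recall some standard material from \cite{CZ}. A \textbf{frame for $L$} is a preorder on which $L$ is valid. We identify it with its associated poset when convenient. Kripke completeness and the finite frame property of $L$ refer to these frames. The \textbf{cone} of a point is the set of points above it. A \textbf{p-morphism} is a map $f$ that sends the cone of each $u$ onto the cone of $f(u)$.

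Validity passes to p-morphic images, and a preorder is a frame for $L$ iff all its cones are. By \emph{Jankov's lemma}, if $L$ is the logic of a class of posets, then each finite rooted frame for $L$ is a p-morphic image of a cone in a member of that class.

The logic $L$ is \textbf{canonical} if its consistent prime theories form a frame for $L$. Examples are $\kc=\ipc+(\neg p\vee\neg\neg p)$, the logic of any finite poset, and the logic $\bw_k$, whose rooted frames are those with no antichain of size $k+1$. If $L$ is canonical and $X\ne\csf$, then $X+L$ is Kripke complete. Indeed, as a Heyting algebra, the Lindenbaum algebra of $X+L$ is a quotient of that of $L$, so its prime filters form an upset in the canonical frame of $L$.

To read a modal formula \textbf{propositionally} is to treat formulas beginning with $\nec$ or $\ps$ as variables. A \textbf{propositional model} is an intuitionistic Kripke model for this reading. If a formula belongs to $L$ when read propositionally, then it belongs to $X+L$.

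\begin{lemma}\label{lem:down}
If $X+L$ has the finite frame property, is Kripke complete, or is decidable, then the same holds for $L$.
\end{lemma}

\begin{proof}
Erasing the modalities turns a derivation in $X+L$ into one in $L$. So the modality-free theorems of $X+L$ are exactly those of $L$. Deleting the fallible worlds of a frame does not affect the truth of modality-free formulas at the other worlds. All three claims follow.
\end{proof}

\section{The finite frame property for $\csf+L$}\label{sec:cs4}

In this section we prove the converse of Lemma~\ref{lem:down} for $\csf$. We take a propositional model and add a modal relation to it without changing its propositional logic.

Fix a finite set $\Sigma$ closed under subformulas. Let $\Sigma^\nec$ and $\Sigma^\ps$ be the sets of its members that begin with $\nec$ and $\ps$. The letter $B$ ranges over subsets of $\Sigma^\nec$. A \textbf{sequent} $\Gamma\Rightarrow\psi$, with $\Gamma\cup\{\psi\}\subseteq\Sigma$, stands for $\bigwedge\Gamma\to\psi$.

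\begin{definition}\label{def:S}
Let $S$ be the least set of sequents such that, whenever the displayed formulas are in $\Sigma$:
\begin{enumerate}
\item $\nec\psi\Rightarrow\psi$ and $\psi\Rightarrow\ps\psi$ are in $S$;
\item if $B\Rightarrow\psi$ is in $S$, so is $B\Rightarrow\nec\psi$;
\item if $B,\psi\Rightarrow\ps\chi$ is in $S$, so is $B,\ps\psi\Rightarrow\ps\chi$;
\item if $\sigma$ is a sequent and $\bigwedge S\to\sigma$, read propositionally, is in $L$, then $\sigma\in S$.
\end{enumerate}
\end{definition}

The second and third clauses are the usual derived rules of $\csf$, so $S\subseteq\csf+L$.

By the fourth clause, each sequent outside $S$ fails in some propositional model that satisfies $S$ and all substitution instances of theorems of $L$: take a cone in the canonical model of $L$. Let $A$ be the disjoint union of one such model for each sequent outside $S$. Then
\begin{equation}\label{eq:A}
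\text{a sequent is true throughout $A$ iff it belongs to $S$.}
\end{equation}
If $L$ is Kripke complete, we choose $A$ to be based on a frame for $L$. If $L$ has the finite frame property, we choose this frame finite.

For $x\in A$, let $B(x)$ be the set of members of $\Sigma^\nec$ true at $x$. The model $\mathcal M$ has one fallible world $f$. Its other worlds are the pairs $(x,\theta)$, where $x\in A$ and $\theta$ is either the symbol $*$ or a member of $\Sigma^\ps$ false at $x$. We put
\begin{align*}
(x,\theta)\peq(y,\theta')&\iff x\peq y,\\
(x,\theta)\rel(y,\theta')&\iff B(x)\subseteq B(y)\text{ and }\theta\in\{*,\theta'\}.
\end{align*}
The only relations involving $f$ are $f\peq f$, $f\rel f$ and $(x,*)\rel f$. A variable is true at $(x,\theta)$ iff it is true at $x$.

Both relations are preorders. If $(x,\theta)\rel v\peq v'$, then $(x,\theta)\peq(x,*)\rel v'$, so $\mathcal M$ is based on a $\csf$ frame. If $A$ is based on a frame for $L$, it is a $\csf+L$ frame.

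Define a translation $\psi\mapsto\psi^\flat$ that fixes variables and $\bot$, commutes with the binary connectives, and satisfies
\begin{align*}
(\nec\psi)^\flat&=\bigvee\bigl\{\textstyle\bigwedge B : A\models\bigwedge B\to\psi^\flat\bigr\},\\
(\ps\psi)^\flat&=\bigwedge\bigl\{\textstyle\bigwedge B\to\theta : \theta\in\Sigma^\ps,\ A\models\bigwedge B\wedge\psi^\flat\to\theta\bigr\}.
\end{align*}

\begin{lemma}[truth lemma]\label{lem:cs4truth}
A formula $\psi$ is true at $(x,\theta)$ in $\mathcal M$ iff $\psi^\flat$ is true at $x$ in $A$. If $\psi\in\Sigma$, then $\psi^\flat$ and $\psi$ are equivalent in $A$.
\end{lemma}

\begin{proof}
Both claims are proved by induction, and only the modal cases need attention. Note that $f$ satisfies every formula.

The infallible worlds reached from $(x,\theta)$ by $\peq$ followed by $\rel$ are the $(z,\theta')$ with $B(x)\subseteq B(z)$. So $\nec\psi$ is true at $(x,\theta)$ iff $A\models\bigwedge B(x)\to\psi^\flat$. This says that $(\nec\psi)^\flat$ is true at $x$.

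Every $(y,*)$ has the successor $f$. So $\ps\psi$ is false at $(x,\theta)$ iff there are $y\seq x$ and $\theta'\in\Sigma^\ps$ false at $y$ such that no $\rel$-successor of $(y,\theta')$ satisfies $\psi$. The last condition means $A\models\bigwedge B(y)\wedge\psi^\flat\to\theta'$. Such $y$ and $\theta'$ exist iff some conjunct of $(\ps\psi)^\flat$ is false at $x$.

For the second claim, use \eqref{eq:A} and Definition~\ref{def:S}. By clause 1, $\nec\psi$ is a disjunct of $(\nec\psi)^\flat$, and by clause 2 every disjunct implies $\nec\psi$. By clause 1, $\bigwedge\varnothing\to\ps\psi$ is a conjunct of $(\ps\psi)^\flat$, and by clause 3, $\ps\psi$ implies every conjunct.
\end{proof}

\begin{theorem}[$\csf$ transfer]\label{thm:cs4}
For every intermediate logic $L$, the logic $\csf+L$ has the finite frame property iff $L$ has it. The same holds for Kripke completeness and for decidability.
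\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:down}. For the other, let $\Sigma$ be the set of subformulas of $\varphi$. If $\varnothing\Rightarrow\varphi$ is in $S$, then $\varphi\in\csf+L$. If not, $\mathcal M$ falsifies $\varphi$, by \eqref{eq:A} and Lemma~\ref{lem:cs4truth}. By the choice of $A$, this proves the claims about frames.

For any $L$, Lemma~\ref{lem:cs4truth} shows that all modal substitution instances of theorems of $L$ are true in $\mathcal M$. So all of $\csf+L$ is true in $\mathcal M$. Hence $\varphi\in\csf+L$ iff $\varnothing\Rightarrow\varphi$ is in $S$. If $L$ is decidable, we compute $S$ by applying its four clauses until nothing changes.
\end{proof}

\section{The finite frame property for $\isf+L$}\label{sec:is4}

Recall that $L$ is \textbf{locally tabular} if, over each finite set of variables, there are only finitely many formulas up to equivalence in $L$. This holds for $\lc$ and for all logics of bounded depth \cite{CZ}.

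\begin{theorem}[$\isf$ over locally tabular logics]\label{thm:is4}
If $L$ is locally tabular, then $\isf+L$ has the finite frame property.
\end{theorem}

\begin{proof}
Let $\varphi\notin\isf+L$ have the set of subformulas $\Sigma$. Let $\Delta$ be the closure of $\Sigma\cup\{\bot\}$ under $\wedge,\vee,\to$. It is finite up to equivalence. For a world $w$ of the canonical model put $t(w)=w\cap\Delta$, and order the finite range $P$ of $t$ by inclusion.

The map $t$ is a p-morphism. Indeed, suppose $t(w)\subseteq t(v)$. Choosing representatives, the formula $\bigwedge t(v)\to\bigvee(\Delta\setminus t(v))$ belongs to $\Delta$. It is false at $v$, hence at $w$, and so $t(w')=t(v)$ for some $w'\seq w$. Every upset of $P$ is defined by a member of $\Delta$. Thus a valuation on $P$ pulls back along $t$ to a substitution, and $P$ is a frame for $L$.

Give $P$ the transitive closure of the image of $\rel$. Since $t$ is a p-morphism, the image is forth--up and back--up confluent, and hence so is its closure. Along this relation, members of $\Sigma$ that begin with $\nec$ are preserved forwards, and those that begin with $\ps$ are preserved backwards. Witnesses for false boxes and true diamonds are carried over by $t$. By induction, $\psi\in\Sigma$ is true at $t(w)$ iff $\psi\in w$, under the evident valuation. So $\varphi$ is falsified on $P$.
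\end{proof}

\begin{theorem}[failure of $\isf$ transfer]\label{thm:is4no}
There is an intermediate logic $L$ with the finite frame property such that $\isf+L$ lacks it.
\end{theorem}

\begin{proof}
The Rieger--Nishimura ladder has points $w_0,w_1,\dots$, with $w_i\prec w_j$ iff $i\geq j+2$. When $p$ is true only at $w_0$, distinct points satisfy different formulas in $p$ \cite{CZ}. Let $B_0$ consist of a root below four incomparable points. Let $B_1$ consist of a root below three mutually incomparable two-element chains. For $n\geq3$, form $F_n$ by placing all of $B_{n\bmod2}$ below all of $w_0,\dots,w_n$. Let $L$ be the logic of the posets $F_n$. Put
\[
\gamma_0=\bigvee_{i<4}\Bigl(q_i\to\bigvee_{j<4,\,j\ne i}q_j\Bigr),\qquad
\gamma_1=\bigvee_{i<3}\Bigl(q_i\to s\vee\Bigl(s\to\bigvee_{j<3,\,j\ne i}q_j\Bigr)\Bigr).
\]
The formula $\gamma_0$ is falsifiable at a point iff its cone has an antichain of size four. The formula $\gamma_1$ is falsifiable iff the cone has three mutually incomparable two-element chains. The ladder has no antichain of size three. So $\gamma_i$ can fail in $F_n$ only at the root, and only if $n\equiv i\pmod2$. Let $\varphi$ be
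\[
(p\to\nec p)\wedge(\ps p\to p)\wedge\ps m\ \to\ \neg\neg p\vee(\neg\neg p\to p)\vee\gamma_0\vee\ps(m\wedge\gamma_1).
\]

Suppose that in a finite $\isf+L$ frame a world $w$ satisfies the antecedent but not the consequent. Then $w\rel v$ for some $v$ falsifying $\gamma_1$. Whenever $w\peq u\rel u'$, the worlds $u$ and $u'$ agree on $p$. By the two confluence conditions, $w$ and $v$ therefore agree on all modality-free formulas in $p$.

By Jankov's lemma, the cones of $w$ and $v$ are p-morphic images of $F_n$ and $F_{n'}$, with $n$ even and $n'$ odd. Pull back the valuations. Both roots falsify $\neg\neg p$ and $\neg\neg p\to p$. Since $w_2$ is the only non-maximal point that is not below both $w_0$ and $w_1$, this forces $p$ to be true exactly at $w_0$. Collapsing $B_0$ and $B_1$ to points shows that $w_{n+2}$ and $w_{n'+2}$ agree on all formulas in $p$, a contradiction.

It remains to falsify $\varphi$ on an infinite frame. Let $G_i$ be $B_i$ placed below the whole ladder. An upset of the ladder is finite or is the whole ladder. So, given a formula and a valuation on $G_i$, the points $w_n,w_{n+1},\dots$ agree on its subformulas for large $n$, and deleting those after $w_n$ changes no truth values. Hence $G_i$ is a frame for $L$.

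On the disjoint union of $G_0$ and $G_1$, let $\rel$ be the reflexive closure of the following relation from $G_0$ to $G_1$. It links root to root, $w_j$ to $w_j$, and every other point of $B_0$ to every other point of $B_1$. This is an $\isf+L$ frame. Make $p$ true at the copies of $w_0$, make $m$ true on $G_1$, and falsify $\gamma_i$ at the root of $G_i$. Then $\varphi$ fails at the root of $G_0$.
\end{proof}

\section{The finite frame property for $\sfi$ over tree logics}\label{sec:trees}

From now on, a \textbf{tree} is a finite rooted poset in which the points below any given point form a chain. A \textbf{tree logic} is the logic of a nonempty class of trees. A tree $T'$ is a \textbf{minor} of $T$ if there is an injection from $T'$ to $T$ that preserves binary infima.

\begin{lemma}\label{lem:minor}
Every minor of $T$ is a p-morphic image of $T$. For every $L$, the set of trees that are frames for $L$ is decidable.
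\end{lemma}

\begin{proof}
Regard the minor $T'$ as a subset of $T$ closed under infima. If the cone of $u\in T$ meets $T'$, let $h(u)$ be the least point of the intersection. Otherwise, take the greatest $u_0\peq u$ whose cone meets $T'$, and let $h(u)$ be a maximal point of $T'$ above $h(u_0)$, depending only on $u_0$. Then $h$ is a p-morphism onto $T'$.

So the set in question is closed under minors. Kruskal's theorem \cite{Kruskal} says that every such set is defined by finitely many excluded minors.
\end{proof}

Fix a tree logic $L$ and a finite set $\Sigma$ closed under subformulas. For a point $u$ of a propositional model, or of the canonical model of $\sfi+L$, its \textbf{label} $\ell(u)$ is the set of members of $\Sigma$ true at $u$.

\begin{definition}
A \textbf{pattern} is a tree with a monotone labelling by subsets of $\Sigma$. We write $\Pat(u)$ for the set of patterns that have a monotone, label-preserving map into the cone of $u$.
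\end{definition}

Call a pattern \emph{reduced} if its labels increase strictly and no node has two isomorphic immediate subtrees. Up to isomorphism, the reduced patterns form a finite computable set $\mathfrak T$. Any pattern can be reduced by merging nodes with equally labelled parents and deleting duplicate subtrees. There are monotone, label-preserving maps in both directions between a pattern and its reduction. So $\Pat(u)$ is determined by $\Pat(u)\cap\mathfrak T$, and takes at most $2^{|\mathfrak T|}$ values.

\begin{lemma}\label{lem:Tw}
For every world $w$ of the canonical model there is a propositional model $T_w$ whose root $r$ satisfies $\Pat(r)=\Pat(w)$, and which is based on a tree that is a frame for $L$. Its height and branching can be taken to be at most $2^{|\mathfrak T|}$.
\end{lemma}

\begin{proof}
For a pattern $T$ with root label $\Phi$ and immediate subtrees $T_1,\dots,T_k$, put
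\[
\nu_T=\bigwedge\Phi\to\bigvee(\Sigma\setminus\Phi)\vee\nu_{T_1}\vee\dots\vee\nu_{T_k}.
\]
By induction, $\nu_T$ is false at $u$ iff $T\in\Pat(u)$. The formula
\[
\bigwedge\{\nu_T:T\in\mathfrak T\setminus\Pat(w)\}\to\bigvee\{\nu_T:T\in\mathfrak T\cap\Pat(w)\}
\]
is false at $w$. Read propositionally, it is therefore not in $L$. So there is a model on a tree for $L$ whose root $r$ satisfies the antecedent but not the consequent. This means $\Pat(r)=\Pat(w)$.

The set $\Pat(u)$ determines $\ell(u)$. In a tree, it is in turn determined by $\ell(u)$ and the set of values of $\Pat$ at the children of $u$. If two siblings have the same value of $\Pat$, delete the subtree at one of them. If $u\prec u'$ have the same value, replace the subtree at $u$ by that at $u'$. These operations change neither labels nor values of $\Pat$ at the remaining points, and they produce minors. By Lemma~\ref{lem:minor} we still have a frame for $L$. When neither operation applies, the bounds hold.
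\end{proof}

\begin{theorem}[$\sfi$ over tree logics]\label{thm:pos}
If $L$ is a tree logic, then $\sfi+L$ has the finite frame property and is decidable.
\end{theorem}

\begin{proof}
Let $\varphi\notin\sfi+L$, and let $\Sigma$ be its set of subformulas. Choose the models $T_w$ so that they depend only on $\Pat(w)$, and take their finite disjoint union. For $a\in T_w$ and $b\in T_v$, put $a\rel b$ if there is a monotone $g\colon T_w\to T_v$ with $g(a)=b$ such that, for all $x\in T_w$,
\[
\nec\psi\in\ell(x)\implies\nec\psi\in\ell(g(x)),\qquad
\ps\psi\in\ell(g(x))\implies\ps\psi\in\ell(x).
\]
This is a preorder. The same $g$ shows that $x\rel g(x)$ for every $x\in T_w$, which gives forth--up and forth--down confluence. So we have a finite $\sfi+L$ frame.

We claim that $\chi\in\Sigma$ is true at $a\in T_w$ in this birelational model iff $\chi\in\ell(a)$. Since $T_w$ is itself a member of $\Pat(w)$, there is a monotone, label-preserving map $h$ from $T_w$ to the canonical model. In particular, all labels respect the axioms $\nec\psi\to\psi$ and $\psi\to\ps\psi$. We argue by induction. The propositional cases hold because $T_w$ is a propositional model. By the definition of $\rel$, a box in $\ell(a)$ is true at $a$, and a diamond true at $a$ is in $\ell(a)$.

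Suppose $\ps\psi\in\ell(a)$. Then $h(a)\rel v$ for some $v$ containing $\psi$. Transport $h$ to $h'$ with $h'(a)=v$, and let $w'$ be the image of the root under $h'$. If each $x\in T_w$ is relabelled by $\ell(h'(x))$, the resulting pattern lies in $\Pat(w')$. So there is a monotone $g\colon T_w\to T_{w'}$ with $\ell(g(x))=\ell(h'(x))$ for all $x$. Since $h(x)\rel h'(x)$, the map $g$ witnesses $a\rel g(a)$, and $\psi\in\ell(g(a))$. The case $\nec\psi\in\Sigma\setminus\ell(a)$ is the same, with $v$ chosen to omit $\psi$. This proves the claim.

If $\varphi\notin w$, then $\varphi$ is false at the root of $T_w$. The size of the frame is computably bounded, and its $\peq$-components are trees that are frames for $L$. By Lemma~\ref{lem:minor} we can search through all such frames, so $\sfi+L$ is decidable.
\end{proof}

\section{Undecidability of $\sfi$ beyond tree logics}\label{sec:neg}

In this section we prove the converse of Theorem~\ref{thm:pos}. The \textbf{unravelling} of a finite rooted poset $F$ is the tree of sequences that start at the root and pass at each step to an immediate successor, ordered by extension. Sending a sequence to its last term is a p-morphism onto $F$. We work under the assumption
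\begin{equation}\tag{$*$}
\text{$L$ has a finite rooted frame $F$ whose unravelling is not a frame for $L$.}
\end{equation}

The basic example is the \textbf{diamond} $D=\{r,x,y,t\}$, in which $r\prec x\prec t$ and $r\prec y\prec t$. Going round it for ever gives an infinite walk, which a modal step can unroll into an infinite tape. Under $(*)$, a formula can force such a cycle to be present. We will prove the following.

\begin{proposition}\label{prop:red}
Assume $(*)$. From a finite nonempty set $\Theta$ of Wang tiles one can compute a formula $\varphi$ such that:
\begin{enumerate}
\item if $\Theta$ tiles the plane, then $\varphi$ is falsifiable on an $\sfi+L$ frame;
\item if $\varphi$ is falsifiable on an $\sfi+L$ frame, then this frame is infinite and $\Theta$ tiles the plane.
\end{enumerate}
\end{proposition}

By Berger's theorem \cite{Berger}, it is undecidable whether a given $\Theta$ tiles the plane.

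\subsection{Tilings on a tape}

We first reduce tiling to a problem about one tape whose cells change monotonically.

\begin{definition}
A \textbf{system} consists of a finite set $S$ of states, a state $s_0$, a relation $E\subseteq S\times S$, a preorder $\leq$ on $S$, and a set of \textbf{demands} $(s,N)$ with $s\in S$ and $\varnothing\ne N\subseteq S$. For $I=\mathbb N$ or $I=\mathbb Z$, an \textbf{$I$-solution} is a set $\Omega\subseteq S^I$ of words such that:
\begin{enumerate}
\item $(\omega_k,\omega_{k+1})\in E$ for all $\omega\in\Omega$ and $k\in I$;
\item if $\omega\in\Omega$ and $(\omega_k,N)$ is a demand, then some $\omega'\in\Omega$ has $\omega\leq\omega'$ pointwise and $\omega'_k\in N$;
\item some $\omega\in\Omega$ is \textbf{initial}, meaning that $\omega_0=s_0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
From $\Theta$ one can compute a system with the following properties. If $\Theta$ tiles the plane, there is a $\mathbb Z$-solution. If there is an $\mathbb N$-solution, then $\Theta$ tiles the plane, and no initial word of that solution is ultimately periodic.
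\end{lemma}

\begin{proof}
A state consists of:
\begin{itemize}
\item a \emph{letter} $a\in\Theta\cup\{\#\}$ and a \emph{class} $c\in\{0,1,2\}$;
\item a \emph{role} $\rho\in\{\mathrm{idle},\mathrm{out},\mathrm{low},\mathrm{up}\}$ and a \emph{progress} $g\in\{0,1,2\}$;
\item a \emph{signal} $(a_{\mathrm{low}},a_{\mathrm{up}},c_*)$, where $c_*$ is a class, $a_{\mathrm{up}}$ is a tile, and $a_{\mathrm{low}}$ is $\#$ or a tile that fits under $a_{\mathrm{up}}$.
\end{itemize}
If $\rho$ is low or up, we require
\begin{gather*}
g=1\implies a=a_\rho\text{ and }c=c_*,\\
c=0\implies g\geq1,\qquad\quad (a=\#\text{ or }c_*=0)\implies g\leq1.
\end{gather*}
A pair $(s,s')$ is in $E$ if the signals are equal and the following hold.
\begin{itemize}
\item If $a=\#$, then $c'=0$, the role idle is followed by idle, and low is followed by up.
\item If $a\neq\#$, then $\rho'=\rho$, and $a'$ is $\#$ or a tile that fits to the right of $a$. Also $c'=2$ if $c=1$, and $c'=1$ otherwise. Finally, $g'=0$ iff $g\leq1$.
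\end{itemize}
Put $s\leq s'$ if $a=a'$, $c=c'$, $g\leq g'$ and $\rho\in\{\mathrm{idle},\rho'\}$. The state $s_0$ is idle, with letter $\#$, class $0$, progress $0$ and some fixed signal. There are two kinds of demands.
\begin{enumerate}
\item[(D1)] An idle state of class $0$ demands role low and progress $1$.
\item[(D2)] A state of progress $0$ demands progress $1$ if its role is low, or if its role is up and its letter is a tile.
\end{enumerate}

Suppose that $\Theta$ tiles the plane. From position $0$ onwards, write rows $0,1,2,\dots$, where row $n$ consists of the tiles at $(0,n),\dots,(n-1,n)$ followed by $\#$. Negative positions have letter $\#$, role out and progress $0$. The classes are then determined. In the initial word, all other positions are idle with progress $0$.

For $0\leq j\leq n$, let $\omega^{n,j}$ give row $n$ the role low and row $n+1$ the role up. In both rows, cell $j$ (counting from $0$) has progress $1$, earlier cells have progress $2$, and later cells have progress $0$. All other cells are out with progress $0$. The signal records the letters and the class of the two cells $j$. Together with the initial word, these words form a $\mathbb Z$-solution: $\omega^{n,0}$ meets (D1) for row $n$, and $\omega^{n,j'}$ meets (D2) for cell $j'>j$ in $\omega^{n,j}$.

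Conversely, let $\omega$ be an initial word of an $\mathbb N$-solution. All its states are idle. Cut it into rows after each $\#$, allowing for an infinite last row. Row $0$ has no tiles. Assume that row $n$ has exactly $n$ tiles. Applying (D1) to its first cell gives a word $\omega'$ in which row $n$ is low and row $n+1$ is up. These roles are kept in all larger words.

In a finite row with one of these two roles, the progress values read $2\cdots2\,1\,0\cdots0$. An infinite upper row has this form too, unless all its values are $2$. Call the position of the $1$ the \emph{pointer} of the row. The upper pointer is always on a tile. In $\omega'$ we have $c_*=0$, so both pointers are at cell $0$.

Using (D2) we can move either pointer exactly one cell to the right, within its permitted range. This changes $c_*$. If the other row is finite, its pointer must therefore move as well. Since progress cannot decrease, it moves at least one cell to the right.

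If row $n+1$ had more than $n+1$ tiles, we could move the upper pointer $n+1$ times. The lower pointer would then pass its last cell $n$, which is impossible. So row $n+1$ is finite, and its pointer never passes cell $n$. Now start again from $\omega'$ and move the lower pointer $n$ times. The upper pointer advances each time, so it advances by exactly one. Hence row $n+1$ has exactly $n+1$ tiles, and the signals show that they fit above those of row $n$.

The rows grow without bound, so $\omega$ is not ultimately periodic. They contain tilings of arbitrarily large squares, so $\Theta$ tiles the plane by K\"onig's lemma.
\end{proof}

\subsection{Blueprints}

Next we describe by a formula how tapes are reached in an intended frame.

Let $P$ be a finite poset of \textbf{colours}, with a variable $q_z$ for each $z\in P$. A monotone map $\lambda$ from worlds to $P$ is recorded by making $q_z$ true at $u$ iff $z\leq\lambda(u)$. A valuation has this form iff the formulas
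\begin{equation}\label{eq:col}
\bigvee_zq_z,\qquad q_{z'}\to q_z\ \ (z\leq z'),\qquad q_z\wedge q_{z'}\to\bigvee_{y\geq z,z'}q_y
\end{equation}
are true everywhere. Put $q_{>z}=\bigvee_{y>z}q_y$, and write $[z]\psi$ for $q_z\to\psi\vee q_{>z}$. Then $[z]\psi$ is true at $u$ iff $\psi$ is true at every world of colour $z$ above $u$. Likewise, $q_z\wedge\psi\to q_{>z}$ says that $\psi$ is false at every such world. So we can use a formula to require that $\psi$ be true, or be false, \emph{at colour $z$}.

\begin{definition}
A \textbf{blueprint} is an $\sfi+L$ frame $\mathcal B$ whose order $\peq$ is a disjoint union of finitely many posets, its \textbf{layers}. Each layer has a monotone map $\lambda$ onto its own finite poset of colours, and $P$ is the disjoint union of these posets. We put
\[
Y(z)=\{\lambda(v):u\rel v\text{ in }\mathcal B\text{ and }\lambda(u)=z\}.
\]
A blueprint also specifies the following.
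\begin{enumerate}
\item Some layers are \textbf{tapes}. A world of a tape has no $\rel$-successor except itself. A tape has disjoint subsets $C_k$, $k\in\mathbb Z$, its \textbf{cells}, and possibly a maximal point $\top$ outside them. Each cell, together with $\top$ if present, is an upset. The colours occurring in cells, the \textbf{cell colours}, occur nowhere else.
\item A set of \textbf{links} $(l,l^-,l^+)$. These are colours of one tape, and $l^-,l^+$ are cell colours. For each world of colour $l$ there must be a $k$ such that the worlds of colour $l^-$ above it lie in $C_k$, and those of colour $l^+$ lie in $C_{k+1}$.
\item A set of \textbf{entries} $(z,y)$, where $z$ is not a tape colour and $y$ is maximal in $Y(z)$. Each world of colour $z$ must have a $\rel$-successor of colour $y$ in a cell $C_0$.
\item A colour $o$ that is not a tape colour, the \textbf{origin}.
\end{enumerate}
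\end{definition}

Fix a blueprint and the system of Lemma~\ref{lem:system}, and use the states as further variables. Let $\Gamma$ be the conjunction of \eqref{eq:col} and formulas expressing the following.
\begin{enumerate}
\item[(G1)] Let $\psi$ be $\nec\bigvee_{y\in Q}q_y$ with $Q\subseteq P$, or $\ps q_y$, or $[y]\bot$. If $\psi$ is true (false) at all worlds of colour $z$ in $\mathcal B$, then $\psi$ is true (false) at colour $z$.
\item[(G2)] At cell colours, $\bigvee S$ is true, and $s\wedge s'$ is false for $s\ne s'$.
\item[(G3)] For each link, $\bigvee_{(s,s')\in E}([l^-]s\wedge[l^+]s')$ is true at colour $l$.
\item[(G4)] For each entry $(z,y)$, the formula $\ps(q_y\wedge s_0)$ is true at colour $z$.
\item[(G5)] $s\to\nec\bigvee_{s'\geq s}s'$ for each state $s$, and $s\to\ps\bigvee N$ for each demand $(s,N)$.
\end{enumerate}
We put
\[
\varphi=\nec\Gamma\wedge q_o\to q_{>o}.
\]
Only finitely much information about $\mathcal B$ is used. So for a fixed blueprint, $\varphi$ is computable from $\Theta$.

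\begin{lemma}\label{lem:intended}
If $\Theta$ tiles the plane, then $\varphi$ is falsifiable on an $\sfi+L$ frame. This frame is back--up confluent if $\mathcal B$ is.
\end{lemma}

\begin{proof}
Take a $\mathbb Z$-solution $\Omega$. Replace each tape $Z$ by the disjoint copies $\{\omega\}\times Z$ for $\omega\in\Omega$. Put $(\omega,v)\rel(\omega',v)$ if $\omega\leq\omega'$. For $u$ outside the tapes, put $u\rel(\omega,v)$ if $u\rel v$ in $\mathcal B$. The new frame has the same cones as $\mathcal B$ and inherits each confluence property. Its projection onto $\mathcal B$ is a p-morphism for both relations, so \eqref{eq:col} and (G1) hold for the inherited colours.

Make $\omega_k$ true on $\{\omega\}\times C_k$, make all states true at $(\omega,\top)$, and make states true nowhere else. Then (G2) is clear, and (G3), (G5) and (G4) follow from the three conditions on a solution. So $\Gamma$ is true everywhere, and $\varphi$ fails at a world of colour $o$.
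\end{proof}

Now suppose that $\varphi$ is falsified on an $\sfi+L$ frame. Take $w$ satisfying $\nec\Gamma\wedge q_o$ but not $q_{>o}$. Let $\mathcal M$ be the submodel consisting of the worlds above the $\rel$-successors of $w$. By forth--down confluence it is closed under both relations. The formula $\Gamma$ is true throughout $\mathcal M$, and $w$ has colour $o$. All colours on a walk in $\mathcal M$ belong to a single layer.

\begin{lemma}\label{lem:B}
The following hold in $\mathcal M$.
\begin{enumerate}
\item[(B1)] If $u\rel v$, then $\lambda(v)$ lies between two members of $Y(\lambda(u))$. In particular, $\rel$ preserves tape colours.
\item[(B2)] If $y$ is maximal in $Y(z)$, and in $\mathcal B$ every world of colour $z$ has a $\rel$-successor of colour $y$, then the same is true in $\mathcal M$. If $(z,y)$ is an entry, the successor can be chosen to satisfy $s_0$.
\item[(B3)] If in $\mathcal B$ every world of colour $z$ has a world of colour $y$ above it, then the same is true in $\mathcal M$.
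\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\lambda(u)$. By (G1), $u$ satisfies $\nec\bigvee_{y\in Y(z)}q_y$, and $u$ falsifies $\ps q_y$ whenever $y$ is below no member of $Y(z)$. This gives (B1). For (B2), conditions (G1) and (G4) provide a successor of colour at least $y$. By (B1) and maximality, its colour is $y$. For (B3), use the falsity of $[y]\bot$.
\end{proof}

A \textbf{run} in $\mathcal M$ is an infinite walk
\[
c_0\seq u_0\peq d_1\sim c_1\seq u_1\peq d_2\sim c_2\seq\cdots
\]
in which each $(\lambda(u_k),\lambda(c_k),\lambda(d_{k+1}))$ is a link, and each $d_k\sim c_k$ is a finite walk all of whose colours are cell colours. The run is \textbf{initial} if $c_0\models s_0$.

\begin{lemma}\label{lem:run}
If $\mathcal M$ has an initial run, then $\mathcal M$ is infinite and $\Theta$ tiles the plane.
\end{lemma}

\begin{proof}
By (G2) and persistence, exactly one state $\omega_k$ is true at $c_k$, and the same state is true along $d_k\sim c_k$. So each run spells a word $\omega$. By (G3), $(\omega_k,\omega_{k+1})\in E$. If $(\omega_k,N)$ is a demand, then by (G5) $c_k$ has a $\rel$-successor satisfying $\bigvee N$. Transport the run along this step. By (B1) the result is a run, and by (G5) its word is pointwise at least $\omega$. Thus the words of all runs form an $\mathbb N$-solution, and $\Theta$ tiles the plane.

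If $\mathcal M$ were finite, an initial run would have $c_i=c_j$ for some $i<j$. Repeating the part between them would give an initial run with an ultimately periodic word. This contradicts Lemma~\ref{lem:system}.
\end{proof}

To prove Proposition~\ref{prop:red}, it remains to find a blueprint for which $\mathcal M$ always has an initial run. Say that a poset \textbf{contains $2+2$} if it has chains $b\prec t$ and $b'\prec t'$ such that neither of $b,t$ is comparable with either of $b',t'$. There are two cases.

\subsection{Logics with a rooted frame containing $2+2$}\label{sec:case1}

First we extract a cycle from $(*)$.

\begin{lemma}\label{lem:cycle}
Let $f$ be a p-morphism from a rooted frame $A$ for $L$ onto $F$. Then there are upsets $U,U'$ of $F$ and a finite walk in $f^{-1}(U\cup U')$ from $f^{-1}(U\setminus U')$ to $f^{-1}(U'\setminus U)$.
\end{lemma}

\begin{proof}
Suppose not. Then every connected subset of $f^{-1}(U\cup U')$ lies in $f^{-1}(U)$ or in $f^{-1}(U')$. By induction, the same holds for finite unions of upsets. So for each $z\in F$ and each connected component $K$ of $\{a:f(a)\succ z\}$, we can choose an immediate successor $c(z,K)$ of $z$ that lies below all of $f(K)$.

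For $a\in A$, define a sequence $h(a)=(z_0,\dots,z_n)$. Start at the root of $F$. As long as $z_i\prec f(a)$, put $z_{i+1}=c(z_i,K)$, where $K$ is the component containing $a$. The sequence ends at $f(a)$.

If $a\peq a'$, then $a$ and $a'$ lie in the same component at each step of $h(a)$, so $h(a')$ extends $h(a)$. If $z$ is an immediate successor of $f(a)$, choose $a'\seq a$ with $f(a')=z$. Then $h(a')$ is $h(a)$ followed by $z$. So $h$ is a p-morphism onto the unravelling of $F$, contrary to $(*)$.
\end{proof}

Let $G$ be a rooted poset that is a frame for $L$ and contains $2+2$, with chains $b\prec t$ and $b'\prec t'$. The points below neither $t$ nor $t'$ form an upset. If it is nonempty, collapse it to one point $\top$. This is a p-morphism, so we may assume that every point other than $\top$ is below $t$ or $t'$.

Take copies $G_k$ of $G$, for $k\in\mathbb Z$, with roots $r_k$. Identify all copies of $\top$. Between $G_k$ and $G_{k+1}$, identify the copies of $t$ if $k$ is even, and those of $t'$ if $k$ is odd. Call the shared point $t_k$, and let $x_k\in G_k$ and $y_k\in G_{k+1}$ be the copies of $b$ or $b'$ below it. In the resulting poset $Z$ we have
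\[
r_k\prec x_k\prec t_k\succ y_k\succ r_{k+1}.
\]
Each $G_k$ is an upset of $Z$, so $Z$ is a frame for $L$.

Let $C_k$ be the union of the intervals $[x_k,t_k]$ and $[y_k,t_k]$. Because the two chains are incomparable, these cells are disjoint, and each becomes an upset on adding $\top$. Colour $Z$ by the diamond $D$, with an extra greatest colour for $\top$. The point $t_k$ gets colour $t$, the rest of $[x_k,t_k]$ gets $x$, the rest of $[y_k,t_k]$ gets $y$, and all remaining points get $r$. The link is $(r,y,x)$.

The blueprint has the layer $F$, coloured by itself, with its root as origin. For each pair $(U,U')$ of upsets of $F$ it has one copy of $Z$ as a tape. Give $u\in F$ the \emph{kind} $r$, $x$, $y$ or $t$, according as $u$ lies in neither set, in $U$ only, in $U'$ only, or in both. Let $u$ be $\rel$-related to itself and to all the points $r_k$, $x_k$, $y_k$ or $t_k$, respectively, of that tape. Each of these points has such points of every greater kind above it, and of every smaller kind below it. So the frame is forth--up and forth--down confluent. The entries to this tape are the $(u,y)$ with $u\in U'\setminus U$.

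\begin{lemma}\label{lem:case1}
For this blueprint, $\mathcal M$ has an initial run.
\end{lemma}

\begin{proof}
By (B3), $\lambda$ is a p-morphism from the cone of $w$ onto $F$. Lemma~\ref{lem:cycle} gives $U,U'$ and a walk $d\sim c$ in this cone with colours in $U\cup U'$, where $\lambda(d)\notin U'$ and $\lambda(c)\notin U$. The root of $F$ lies in neither upset. By (B2), $c$ has a $\rel$-successor that satisfies $s_0$ and has the colour $y$ of the tape for $(U,U')$. Transport the walk
\[
c\seq w\peq d\sim c\seq w\peq d\sim c\seq\cdots
\]
along this step. By (B1), the new colour of each term is the kind of its old colour. So we obtain an initial run.
\end{proof}

\subsection{Logics with no rooted frame containing $2+2$}

Now the tape above is not available, and we build a blueprint from diamonds alone. By $(*)$, $F$ is not a tree, so it has incomparable points $a,b$ with a common upper bound. Send a point of $F$ to $r$, $x$, $y$ or $t$, according as it is below both of $a,b$, below $a$ only, below $b$ only, or below neither. This is a p-morphism onto $D$, so $D$ is a frame for $L$.

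Let $K=\mathbb Z_{12}\cup\{\top\}$, where each odd residue $p$ lies below $p-1$ and $p+1$, and $\top$ is the greatest point. Order $Z=\mathbb Z\cup\{\top\}$ in the same way. All cones in $K$ and $Z$ are isomorphic to cones of $D$, so both posets are frames for $L$. Call the odd points \emph{edges}, the even points \emph{vertices}, and $\top$ the \emph{top}. In $D$, call $r$ an edge, $x$ and $y$ vertices, and $t$ the top.

A subset of $\mathbb Z_{12}$ is \emph{dominating} if it meets $\{p-1,p,p+1\}$ for every $p$. Suppose that each vertex of $D$, or of $K$, is assigned a dominating set. Relate each vertex to the members of its set, each edge to all odd residues, and the top to all even residues. This relation into $K$ is forth--up and forth--down confluent, since a dominating set has a member above each odd residue and a member below each even one. Taking residues, we get a relation into $Z$ with the same properties.

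The blueprint has the layers $D$, $K^1$ and $K^2$, the last two being copies of $K$. Each is coloured by itself, and the origin is $r$. There is also one tape $Z$ for each assignment of dominating sets to the vertices of $K^2$. A tape is coloured by residues, in its own copy of $K$. Its cells are $C_k=\{2k\}$, and its links are $(p,p-1,p+1)$ for odd $p$. Its entry pairs the top of $K^2$ with its colour $0$. The relation $\rel$ is the reflexive transitive closure of the relations given by these assignments:
\begin{itemize}
\item From $D$ to $K^1$: the vertex $x$ gets the residues congruent to $2$ modulo $3$, and $y$ gets those congruent to $0$.
\item From $K^1$ to $K^2$: the vertex $p$ gets the residues congruent to $p$ modulo $3$.
\item From $K^2$ to a tape: the assignment belonging to that tape.
\end{itemize}

\begin{lemma}\label{lem:case2}
For this blueprint, $\mathcal M$ has an initial run.
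\end{lemma}

\begin{proof}
A \emph{hub} of a world $u$ is a world above $u$ whose colour is the top of its layer. Hubs exist by (B3). Suppose that $u$ and $u'$ have vertex colours and lie in one cone. Then one of their sets of hubs includes the other. Otherwise each has a hub that is not above the other, and these four worlds form $2+2$ in a rooted frame for $L$.

A \emph{path with $m$ vertices} is a walk $v_1\seq g_1\peq v_2\seq\cdots\peq v_m$ whose colours are consecutive residues, beginning with an even one. In a path with four vertices, some three consecutive vertices have a common hub. Indeed, by symmetry assume that all hubs of $v_2$ are hubs of $v_3$, and take a common hub of $v_1$ and $v_2$.

We will transport three walks. There are no three-element chains in $\mathbb Z_{12}$. So by (B1), the new colour of each term is related to its old colour by the relation chosen above. It is also comparable with the new colours of its neighbours, in the recorded direction. In each case this determines all the new colours from one of them.

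\smallskip\noindent\emph{Step 1: a path with four vertices in the colours of $K^1$.}
By (B3) there are worlds $u,u'\seq w$ of colours $x,y$. Let $h$ be a common hub. By (B2), $w$ has a $\rel$-successor of colour $1$ in $K^1$. Transport
\[
u\peq h\seq u'\seq w\peq u\peq h\seq u'
\]
along this step. The new colours are $-1,0,0,1,2,2,3$. Keep the endpoints and turning points, and use (B3) to add worlds of colours $-2$ and $4$ at the ends. This is a path with four vertices.

\smallskip\noindent\emph{Step 2: a path with six vertices in the colours of $K^2$.}
That path has a part $v\seq g\peq v'\seq g'\peq v''$ whose three vertices have a common hub $h$. Let $p$ be the colour of $v''$. Then the colours of $v,v',v''$ are congruent to $p-1,p+1,p$ modulo $3$. Consider the walk
\[
v''\peq h\seq v'\seq g\peq v\peq\underline h\seq v'\seq g\peq v\peq h\seq v''\seq g'\peq v'\peq h\seq v.
\]
Using (B2), transport it so that the underlined term gets colour $p$ in $K^2$. The new colours, minus $p$, are
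\[
-3,\,-2,\,-2,\,-1,\,-1,\,\underline0,\,1,\,1,\,2,\,2,\,3,\,3,\,4,\,4,\,5.
\]
Keep the endpoints and turning points, and add a vertex at each end. We obtain a path $v_1\seq g_1\peq\cdots\peq v_6$ whose six vertices have distinct colours.

\smallskip\noindent\emph{Step 3: a run.}
There are $i\in\{2,3\}$ and $j\in\{4,5\}$ such that $v_{i-1},v_i,v_{i+1}$ have a common hub $h$, and $v_{j-1},v_j,v_{j+1}$ have a common hub $h'$. Form the closed walk
\[
h\seq v_{i-1}\seq g_{i-1}\peq v_i\rightsquigarrow v_{j-1}\peq h'\seq v_{j+1}\seq g_j\peq v_j\rightsquigarrow v_{i+1}\peq h.
\]
Here $\rightsquigarrow$ moves along the path, going from each vertex to the next through a common hub. It makes no move if $j=i+1$.

Choose the tape that assigns to the colours of $v_{i-1},v_i,v_{j+1},v_j$ the residues that, modulo $4$, lie in
\[
\{1,2\},\qquad\{2,3\},\qquad\{3,0\},\qquad\{0,1\},
\]
respectively, and assigns the even residues to the other two vertex colours. All these sets are dominating. Repeat the closed walk for ever, and transport it so that its first term gets colour $0$ of this tape and satisfies $s_0$.

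If a round starts with $h$ at colour $4k$, then $v_{i-1}$ and $g_{i-1}$ get $4k+1$. Everything from $v_i$ to $h'$ gets $4k+2$. Next, $v_{j+1}$ and $g_j$ get $4k+3$, and everything from $v_j$ to $h$ gets $4k+4$. Omitting the terms $v_{i-1}$ and $v_{j+1}$ leaves an initial run.
\end{proof}

Proposition~\ref{prop:red} follows from Lemmas~\ref{lem:intended}, \ref{lem:run}, \ref{lem:case1} and \ref{lem:case2}.

\subsection{The characterisation}

\begin{theorem}[$\sfi$ characterisation]\label{thm:main}
Let $L$ be any intermediate logic.
\begin{enumerate}
\item $\sfi+L$ has the finite frame property if and only if $L$ is a tree logic.
\item If $L$ is a tree logic, then $\sfi+L$ is decidable.
\item If $L$ is canonical and has the finite frame property, but is not a tree logic, then $\sfi+L$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:pos} gives the positive claims. Suppose that $L$ is not a tree logic. By Lemma~\ref{lem:down}, we may assume that $L$ has the finite frame property. Then $(*)$ holds, since otherwise $L$ would be the logic of the unravellings of its finite rooted frames.

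Apply Proposition~\ref{prop:red} to a single tile that matches itself. The resulting formula is not in $\sfi+L$, but is valid on all finite $\sfi+L$ frames. If $L$ is canonical, then $\sfi+L$ is Kripke complete, so for every $\Theta$ we have $\varphi\notin\sfi+L$ iff $\Theta$ tiles the plane.
\end{proof}

For example, $\sfi+L$ is undecidable when $L$ is the six-valued logic of the diamond, because the unravelling of $D$ does not validate $\kc$.

\begin{corollary}
If $\ipc\subsetneq L\subseteq\kc$, then $\sfi+L$ lacks the finite frame property. The logic $\sfi+\kc$ is undecidable.
\end{corollary}

\begin{proof}
Since $\ipc$ is the logic of all trees, some tree $T$ is not a frame for $L$. Add a greatest point to $T$. The resulting poset $F$ is a frame for $\kc$, and hence for $L$. The unravelling of $F$ has $T$ as a minor, so $(*)$ holds by Lemma~\ref{lem:minor}. Now apply Proposition~\ref{prop:red} as above.
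\end{proof}

The logic $\gsfc=\isfc+\bw_1$ has the finite frame property and is decidable \cite{BDFM}. Both properties are lost at every larger finite width.

\begin{corollary}\label{cor:width}
For every $k\geq2$, the logics $\sfi+\bw_k$ and $\isfc+\bw_k$ are undecidable and lack the finite frame property.
\end{corollary}

\begin{proof}
Let $F$ have the points $r,x,y,t_1,\dots,t_k$, with order generated by $r\prec x\prec t_i$ for all $i$ and $r\prec y\prec t_1$. Let $G$ be a root below two incomparable two-element chains. Both are frames for $\bw_k$. Use the blueprint of Section~\ref{sec:case1}, keeping only the tape for
\[
U=\{x,t_1,\dots,t_k\},\qquad U'=\{y,t_1,\dots,t_k\}.
\]
Every point of this tape is related to all points of $F$ of its kind, and each point of $F$ has points of all greater kinds above it. So the blueprint is back--up confluent, and Lemma~\ref{lem:intended} produces an $\isfc+\bw_k$ frame.

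In $\mathcal M$, choose $d,c\seq w$ of colours $x,y$, and $a_i\seq d$ of colour $t_i$. Two of the $k+1$ worlds $c,a_1,\dots,a_k$ are comparable. Their colours allow only $c\peq a_1$. So $d\peq a_1\seq c$ can serve as the walk $d\sim c$ in the proof of Lemma~\ref{lem:case1}. Thus Proposition~\ref{prop:red} holds for both classes of frames. Both logics are Kripke complete, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have determined all intermediate logics over which $\csf$ and $\sfi$ have the finite frame property. For $\csf$ there is no obstruction beyond the propositional one. For $\sfi$ only countably many bases qualify, since a tree logic is determined by finitely many excluded minors.

The corresponding problems for $\isf$ and $\isfc$ remain open. For $\isf$, local tabularity of the base is sufficient and its finite frame property is not. For $\isfc$ we have only the negative result of Corollary~\ref{cor:width}, and it is not clear which other bases behave like $\lc$.

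Our undecidability argument needs $\sfi+L$ to be Kripke complete. We do not know whether this assumption can be removed when $L$ satisfies $(*)$ but is not canonical. We have also not addressed how the complexity of $\sfi+L$ depends on the tree logic $L$.

\end{document}
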